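\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\intoo}[2]{\mathopen{]}#1\,,#2\mathclose{[}}

\title[Spectrally M\"obius-like groups]{Differentiable conjugacy for spectrally M\"obius-like groups of circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

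\begin{document}

\begin{abstract}
We show that a minimal non abelian group of $C^r$ circle diffeomorphisms, $r\ge 2$, is $C^r$ conjugate into a finite cover of $\PSL(2,\R)$ as soon as its hyperbolic elements have reciprocal derivatives at consecutive fixed points. In particular, Monclair's rigidity theorem for groups preserving a $C^2$ volume form on $\Ss^1\times\Ss^1\setminus\Delta$ holds with a continuous form. We then locate the regularity at which rigidity breaks down, and answer a question of Monclair on exceptional minimal sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theorem of Ghys \cite{Gh93} asserts that a $C^r$ action of a closed surface group on the circle, with $r\ge3$ and maximal Euler number, is $C^r$ conjugate to a projective action. For arbitrary groups, Monclair \cite{Mon} approached differentiable conjugacy through the diagonal action on $\cC=\Ss^1\times\Ss^1\setminus\Delta$, where $\PSL(2,\R)$ preserves $\frac{dx\wedge dy}{(x-y)^2}$. He proved that a group preserving a continuous volume form on $\cC$ is topologically conjugate into $\PSL(2,\R)$. He obtained a differentiable conjugacy for minimal groups preserving a $C^2$ form, and for analytic groups without finite orbit preserving an analytic form \cite[Theorems 1.2, 1.9, 1.10]{Mon}.

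His proof uses the curvature of the Lorentz metric defined by the form, and already the case of $C^{1,1}$ forms was left open \cite[\S5.1]{Mon}. We will see that the volume form can be dispensed with altogether: all that is needed is the relation that it imposes on derivatives at fixed points.

\subsection{Fuchsian groups and spectral conditions}
Circle homeomorphisms preserve the orientation unless otherwise stated. Groups are not assumed to be discrete or finitely generated. A group is \textbf{minimal} if all its orbits are dense, and \textbf{$C^r$-Fuchsian} if a $C^r$ diffeomorphism conjugates it into $\PSL(2,\R)$. We write $\PSL^{(k)}(2,\R)$ for the group of lifts of homographies to the $k$-fold cover of $\RP^1$.

\begin{defi}
A circle diffeomorphism $f$ is \textbf{hyperbolic} if it has fixed points and $f'\ne1$ at each of them. It is then \textbf{balanced} if $f'(x)f'(y)=1$ for any two consecutive fixed points $x,y$.

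Following \cite{Mon}, a group is \textbf{spectrally M\"obius-like} if its non trivial elements have at most two fixed points, and those with two fixed points are hyperbolic and balanced.
\end{defi}

\subsection{The minimal case and the analytic case}
Our main result recognizes projective groups among all minimal non abelian groups.

\begin{theo}\label{spectral}
Let $r\in\{2,3,\dots,\infty,\omega\}$ and let $\Gamma\subset\Diff^r(\Ss^1)$ be minimal and non abelian. Then $\Gamma$ is $C^r$ conjugate to a subgroup of some $\PSL^{(k)}(2,\R)$ if and only if all its hyperbolic elements are balanced.
\end{theo}

The same method gives the following extension of Monclair's theorem.

\begin{theo}\label{equivalence}
Let $r\in\{2,3,\dots,\infty,\omega\}$ and let $\Gamma\subset\Diff^r(\Ss^1)$ be non abelian, with no finite orbit. If $r\neq\omega$, assume that $\Gamma$ is minimal. The following are equivalent:
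\begin{enumerate}
\item $\Gamma$ is $C^r$-Fuchsian.
\item $\Gamma$ preserves a continuous volume form on $\cC$.
\item $\Gamma$ preserves a measurable volume form on $\cC$ whose density is locally bounded away from $0$ and $\infty$.
\item $\Gamma$ is spectrally M\"obius-like.
\end{enumerate}
\end{theo}

Question 1.14 of \cite{Mon} asks whether a spectrally M\"obius-like group that is topologically conjugate into $\PSL(2,\R)$ preserves a smooth volume form. For the groups of Theorem \ref{equivalence} the answer is positive, and the topological hypothesis is superfluous.

Minimal abelian groups act freely, so the spectral conditions say nothing about them. If such a group preserves a form $\omega$ and $g\ne Id$ is one of its elements, then it preserves the metric $\omega(x,g(x))g'(x)dx^2$. As observed in \cite{Mon}, this gives a conjugacy with rotations that has one more derivative than $\omega$.

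\begin{rem}
The topologically transitive case of \cite[\S5.1]{Mon} is the case where the limit set is the circle, i.e.\ the minimal case. A single dense orbit would not be enough. To see this, adapt the parabolic example of \cite[\S3.2]{Mon}: equip $\R\cup\{\infty\}$ with the chart $x=-t^{-1/3}$ at infinity. Translations preserve the analytic form $|s-t|^{-4/3}ds\wedge dt$, but they read $x\mapsto x(1-cx^3)^{-1/3}$, which is not smoothly conjugate to a homography when $c\neq 0$.
\end{rem}

\subsection{The critical regularity}
We now make no smoothness assumption on the group, and ask how regular the form has to be.

\begin{theo}\label{forms}
Let $\Gamma\subset\Homeo(\Ss^1)$ be a minimal group preserving a volume form $\omega$ on $\cC$.
\begin{enumerate}
\item If $\omega$ is $C^1$, then $\Gamma$ is $C^2$-Fuchsian.
\item If $\omega$ is locally Lipschitz and $\Gamma$ is finitely generated, then $\Gamma$ is $C^{1,1}$-Fuchsian.
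\end{enumerate}
\end{theo}

The first item settles the question of $C^{1,1}$ forms. The next result shows that it fails for Lipschitz forms, and that Theorems \ref{spectral} and \ref{equivalence} fail in class $C^{1,1}$.

\begin{theo}\label{sharp}
There is a countable minimal non abelian group of $C^{1,1}$ circle diffeomorphisms that preserves a locally Lipschitz volume form on $\cC$ and is not bi-Lipschitz conjugate to a subgroup of $\PSL(2,\R)$.
\end{theo}

The second item of Theorem \ref{forms} is sharp in the H\"older scale, by a classical example (see \cite[\S5.1]{Mon}). The boundary action of a closed surface of negative curvature preserves the Liouville form, which is $C^\alpha$ for all $\alpha<1$ by \cite{HK}. If this action is $C^1$-Fuchsian, then the Liouville form is proportional to that of a hyperbolic metric, and the curvature is constant by \cite{Ot90}.

\subsection{The exceptional minimal set case}
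A group with no finite orbit has a unique minimal closed invariant set $L$, its \textbf{limit set}, which is the circle or a Cantor set \cite{Gh01}. The group is \textbf{$L$-differentially Fuchsian} if it is conjugate into $\PSL(2,\R)$ by a homeomorphism that agrees on $L$ with a diffeomorphism. Question 1.12 of \cite{Mon} asks whether an invariant smooth volume form forces this property. It does not.

\begin{theo}\label{cantor}
There is a free group of rank two in $\Diff^\infty(\Ss^1)$, with no finite orbit, that preserves a $C^\infty$ volume form on $\cC$ and is not $L$-differentially Fuchsian.
\end{theo}

We do not address Question 1.14 of \cite{Mon} for non analytic groups whose limit set is a Cantor set.

\subsection{Related methods}
Turning the linearizing chart of a hyperbolic fixed point into an invariant projective structure is the strategy of \cite{Gh93}. There, the Schwarzian derivative is controlled by expansion, which a general minimal group does not provide. We rely instead on exact identities, read from the derivatives of the elements $gf^n$ at their fixed points. Asymptotics of this kind were used by Otal \cite{Ot92} to recover cross-ratios from lengths, and by Gogolev and Rodriguez Hertz \cite{GRH} for Anosov flows. The closest precedent for Theorem \ref{forms} is due to Hurder and Katok \cite{HK}: the weak foliations of a smooth volume preserving Anosov flow on a closed $3$-manifold are smooth if they are $C^{1,1}$.

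\subsection{Structure of the paper}
Section \ref{sec:tools} gathers tools on hyperbolic elements and projective structures. The main identities are established in section \ref{sec:reciprocity}, and Theorems \ref{spectral} and \ref{equivalence} are deduced in section \ref{sec:rigidity}. We prove Theorem \ref{forms} in section \ref{sec:lipschitz}, and Theorems \ref{sharp} and \ref{cantor} in section \ref{sec:examples}.

\section{Tools for the non elementary case}\label{sec:tools}

We write $\Ss^1=\R/\Z$, and denote by $\tG$ the group of all lifts to $\R$ of elements of $\Gamma$. The length of a set $X$ is $|X|$. We identify a volume form with its positive density, so that invariance under $g$ reads $\omega(gx,gy)g'(x)g'(y)=\omega(x,y)$.

\subsection{Hyperbolic elements}
For continuous forms, the first lemma is contained in \cite[\S3]{Mon}.

\begin{lemma}\label{bounded}
If $\Gamma\subset\Diff^1(\Ss^1)$ preserves a measurable form $\omega$ such that $\log\omega$ is locally bounded, then $\Gamma$ is spectrally M\"obius-like.
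\end{lemma}

\begin{proof}
Let $f\in\Gamma\setminus\{Id\}$ have at least two fixed points. For each relatively compact open set $W\subset\cC$, there is $c>0$ such that
$$c^{-1}\le (f^n)'(a)(f^n)'(b)\le c$$
whenever $(a,b)$ and $(f^na,f^nb)$ are in $W$. Indeed this holds almost everywhere by invariance, hence everywhere by continuity. In particular $f'(x)f'(y)=1$ for any two distinct fixed points.

Choose fixed points $x\ne y$ bounding an open arc on which $f^n\to x$, and let $T$ be a small closed subarc of its closure ending at $x$. Taking $W\supset T\times\{y\}$ gives $|f^nT|\ge c^{-1}f'(y)^{-n}|T|$. Since $|f^nT|\to0$, we get $f'(y)>1>f'(x)$. A third fixed point would force $f'(x)=f'(y)$.
\end{proof}

\begin{lemma}\label{two}
A non abelian group $\Gamma\subset\Homeo(\Ss^1)$ with no finite orbit contains a non trivial element with at least two fixed points.
\end{lemma}

\begin{proof}
Groups acting freely are abelian by H\"older's Theorem (see \cite{Gh01}), so some $g\ne Id$ has a fixed point $x$. Assume that it is the only one, and let $g_1$ be a conjugate of $g$ whose fixed point is $y\ne x$. Consider the lifts that have fixed points, with $x<y<x+1$. Up to taking inverses, both lifts are $\ge Id$. Then $g_1-g$ is positive at $x$ and $x+1$, and negative at $y$. Hence $g^{-1}g_1$ is suitable.
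\end{proof}

\begin{defi}
An \textbf{adapted pair} of degree $k$ for $\Gamma$ consists of:
\begin{itemize}
\item a homeomorphism $\theta$ of $\R$ commuting with $\tG$, with $\theta^k(x)=x+1$;
\item a lift $f\in\tG$ of a hyperbolic element, whose fixed points are attracting points $\theta^jp$ and repelling points $\theta^jq$, $j\in\Z$, where $p<q<\theta p$.
\end{itemize}
\end{defi}

A hyperbolic element with two fixed points gives an adapted pair of degree $1$. The existence of hyperbolic elements in general is due to Deroin, Kleptsyn and Navas \cite[Th\'eor\`eme D]{DKN}. We use their idea of choosing a random word to get the version that we need.

\begin{lemma}\label{adapted}
A minimal non abelian group $\Gamma\subset\Diff^2(\Ss^1)$ has an adapted pair.
\end{lemma}

\begin{proof}
Since $\Gamma$ is minimal and not conjugate to a group of rotations, it commutes with a finite cyclic group $Z\subset\Homeo(\Ss^1)$ with the following property \cite[\S5.2]{Gh01}: on the circle $\Ss^1/Z$, elements of $\Gamma$ can send any proper closed arc into any non empty open arc. Let $k$ be the order of $Z$, and $\theta$ the lift of a generator such that $\theta^k(x)=x+1$. It commutes with $\tG$, because a lift is determined by its translation number.

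Let $U,V\subset\Ss^1$ be the preimages of two disjoint closed arcs of $\Ss^1/Z$. Let $U_1,U_2\subset U$ and $V_1,V_2\subset V$ be the preimages of four disjoint open arcs, and choose $a_i\in\Gamma$ with $a_i(\Ss^1\setminus V_i)\subset U_i$. The images of $U$ under the $2^j$ positive words of length $j$ in $a_1,a_2$ are pairwise disjoint, and so are the preimages of $V$. Therefore the average of
$$\sum_{j=0}^n\Big(\frac32\Big)^j\Big(|s_j\cdots s_1(U)|+|(s_n\cdots s_{n-j+1})^{-1}(V)|\Big)$$
over the positive words $w=s_n\cdots s_1$ is at most $8$. Choose $w$ for which the sum is at most $8$.

If $c$ is a Lipschitz constant for the functions $\log(a_i^{\pm1})'$, then $\log w'$ oscillates by at most $8c$ on each component of $U$. As $|wU|\le8(2/3)^n$, we get $w'<1$ on $U$ for $n$ large. Likewise $(w^{-1})'<1$ on $V$. Since $w$ commutes with $Z$, the map $w^k$ sends each component of $U$ into itself, and $w^{-k}$ does the same for $V$. Each of these components contains exactly one fixed point of $w^k$, and there are no others because $w(\Ss^1\setminus V)\subset U$. We take for $f$ the lift of $w^k$ that has fixed points.
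\end{proof}

\subsection{Projective structures}
We set $N\varphi=\varphi''/\varphi'$, so that
$$N(\varphi\circ\psi)=(N\varphi\circ\psi)\,\psi'+N\psi .$$
The Schwarzian derivative $S\varphi=(N\varphi)'-\frac12(N\varphi)^2$ vanishes on an interval exactly when $\varphi$ is a homography there. An \textbf{invariant projective atlas} is an atlas of increasing charts on $\R$ in which the transition maps and the elements of $\tG$ are locally homographies. The next lemma is a variant of \cite[Lemme 5.1]{Gh93}.

\begin{lemma}\label{global}
Assume that $\Gamma\subset\Diff^1(\Ss^1)$ has no finite orbit, contains a hyperbolic element with $2k$ fixed points, and has an invariant projective atlas of class at least $C^1$. Then $\Gamma$ is conjugate into $\PSL^{(k)}(2,\R)$ by a diffeomorphism that is as regular as the charts.
\end{lemma}

\begin{proof}
Continuing a chart gives a local diffeomorphism $D:\R\to\RP^1$ and a morphism $\rho:\tG\to\PSL(2,\R)$ with $D\circ g=\rho(g)\circ D$. The image $T$ of $x\mapsto x+1$ commutes with $\rho(\tG)$. Let $f$ be a lift of the hyperbolic element with a repelling fixed point $q$. Then $D(q)$ is the repelling fixed point of $\rho(f)$, so $T$ fixes it. If $T\ne Id$, then $D^{-1}(\mathrm{Fix}\,T)$ is non empty, closed, discrete and $\tG$-invariant, which gives a finite orbit on $\Ss^1$.

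Hence $T=Id$, and $D$ induces a covering $\Ss^1\to\RP^1$ of some degree $d$, which conjugates $\Gamma$ into $\PSL^{(d)}(2,\R)$. Hyperbolic elements of this group have $2d$ fixed points, so $d=k$.
\end{proof}

\subsection{Constant curvature without derivatives}
For a positive continuous function $\omega$ on a rectangle $R=[x,x']\times[y,y']$, set
$$\mu(R)=\log\frac{\omega(x,y)\,\omega(x',y')}{\omega(x,y')\,\omega(x',y)}.$$
This is an additive function of $R$, and it is the integral of $\partial_x\partial_y\log\omega$ when $\omega$ is $C^2$. We will use Liouville's classical equation in integral form.

\begin{lemma}\label{liouville}
Let $\omega$ be positive and continuous on a compact rectangle $I\times J$. Assume that there is $\kappa\in\R$ such that $\mu(R)=\kappa\int_R\omega$ for all rectangles $R\subset I\times J$. Then the primitives of the functions $\omega(\cdot,y)$, $y\in J$, differ from one another by left composition with homographies.
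\end{lemma}

\begin{proof}
Let $(x_0,y_0)$ be the lower left corner, and use the $C^1$ coordinates
$$s=\int_{x_0}^x\omega(\cdot,y_0),\qquad t=\frac1{\omega(x_0,y_0)}\int_{y_0}^y\omega(x_0,\cdot).$$
We have $\omega\,dx\wedge dy=e^u\,ds\wedge dt$ with $u=\mu([x_0,x]\times[y_0,y])$. Hence $u(s,t)=\kappa\int_0^s\int_0^te^u$. By induction $u$ is $C^\infty$, and $u_{st}=\kappa e^u$. It follows that $\partial_t(u_{ss}-\frac12u_s^2)=0$. Since $u(s,0)=0$, the function $u_{ss}-\frac12u_s^2$ vanishes. It is the Schwarzian derivative, in the coordinate $s$, of the primitives of $\omega(\cdot,y)$.
\end{proof}

\section{Reciprocity formulae}\label{sec:reciprocity}

In this section, $\Gamma\subset\Diff^r(\Ss^1)$, $r\ge2$, is a group with no finite orbit whose hyperbolic elements are balanced, and $(\theta,f)$ is an adapted pair. We assume that $\Gamma$ is minimal or that the degree is $1$. In both cases $p$ and $q$ belong to the lift $\widetilde L$ of the limit set. The orbits $P=\tG p$ and $Q=\tG q$ are therefore dense in $\widetilde L$, which has no isolated point.

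\subsection{Linearizing charts}
Since $f$ is balanced, $f'(p)=(f^{-1})'(q)=\lambda<1$. By the theorems of Sternberg and Koenigs (see \cite[\S3.6]{Na}), a hyperbolic $C^r$ germ is $C^r$ linearizable. Extending the linearizations to the basins gives $C^r$ diffeomorphisms
$$A:\intoo{\theta^{-1}q}{q}\to\R,\qquad B:\intoo{p}{\theta p}\to\R$$
such that $A\circ f=\lambda A$, $B\circ f^{-1}=\lambda B$, $A(p)=B(q)=0$ and $A'(p)=B'(q)=1$. Differentiating $A\circ f^n=\lambda^nA$ and $B\circ f^{-n}=\lambda^nB$, we see that
\begin{equation}\label{limit}
\lambda^{-n}(f^n)'\to A',\qquad\lambda^{-n}(f^{-n})'\to B'
\end{equation}
uniformly on compact subsets of the respective domains.

We call $g\in\tG$ \textbf{admissible} if $gp<q<\theta gp$. This means that $gp$ is in the domain of $A$, or equivalently that $g^{-1}q$ is in the domain of $B$. We then have two germs at $0$, and their values at $0$:
$$G_g=A\circ g\circ A^{-1},\quad H_g=B\circ g^{-1}\circ B^{-1},\qquad s_g=G_g(0),\quad t_g=H_g(0).$$
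As $p$ is not isolated in $P$, some admissible $g$ has $s_g\ne0$. Likewise some admissible $g$ has $t_g\ne0$.

\subsection{First derivatives}

\begin{lemma}\label{first}
If $g$ is admissible, then $G_g'(0)=H_g'(0)$.
\end{lemma}

\begin{proof}
Let $V\subset\intoo{gp}{\theta gp}$ be a compact interval with $q$ in its interior, and let $U$ be the compact interval between $\theta^{-1}V$ and $V$. Then $U$ lies in the domain of $A$ and has $gp$ in its interior, while $g^{-1}V$ lies in the domain of $B$.

Set $g_n=gf^n$. For $n$ large, $g_n$ maps $U$ into itself with derivative less than $1$, and $g_n^{-1}$ does the same on $V$. This argument also applies to the intervals $\theta^jU$ and $\theta^jV$, which cover $\R$ and are finite in number modulo $\Z$. So $g_n$ is the lift of a hyperbolic element, with consecutive fixed points $x_n\to gp$ and $y_n\to q$. By \eqref{limit},
\begin{align*}
\lambda^{-n}g_n'(x_n)&\to g'(p)A'(gp)=G_g'(0),\\
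\lambda^{-n}(g_n^{-1})'(y_n)&\to B'(g^{-1}q)(g^{-1})'(q)=H_g'(0).
\end{align*}
The left hand sides are equal because $g_n$ is balanced.
\end{proof}

\subsection{Higher derivatives}
If $g$ and $h$ are admissible, then so is $gf^nh$ for $n$ large, and
\begin{equation}\label{product}
G_{gf^nh}=G_g\circ(\lambda^nG_h),\qquad H_{gf^nh}=H_h\circ(\lambda^nH_g).
\end{equation}
This allows us to differentiate the identity of Lemma \ref{first}.

\begin{lemma}\label{second}
There is $\kappa\in\R$ such that $NG_g(0)=\kappa t_g$ and $NH_g(0)=\kappa s_g$ for all admissible $g$.
\end{lemma}

\begin{proof}
Lemma \ref{first}, applied to $gf^nh$, $g$ and $h$, gives
$$\frac{G_g'(\lambda^ns_h)}{G_g'(0)}=\frac{H_h'(\lambda^nt_g)}{H_h'(0)}.$$
Subtract $1$, divide by $\lambda^n$ and let $n\to\infty$. We find
$$s_h\,NG_g(0)=t_g\,NH_h(0)$$
for all admissible $g$ and $h$. Fixing $h$ with $s_h\ne0$ gives the first formula. Fixing $g$ with $t_g\ne0$ then gives the second.
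\end{proof}

The next step is only needed in the analytic case.

\begin{lemma}\label{third}
If $r\ge3$, then $SG_g(0)=0$ for all admissible $g$.
\end{lemma}

\begin{proof}
Fix $h$ with $s_h\ne0$. By \eqref{product}, Lemma \ref{second} for $gf^nh$ reads
$$NG_g(\lambda^ns_h)\,\lambda^nG_h'(0)+NG_h(0)=\kappa H_h(\lambda^nt_g).$$
Using $G_h'(0)=H_h'(0)$, $NG_h(0)=\kappa H_h(0)$ and $NH_h(0)=\kappa s_h$, we get
$$NG_g(\lambda^ns_h)=\kappa\,\frac{H_h(\lambda^nt_g)-H_h(0)}{\lambda^nH_h'(0)}=\kappa t_g+\frac12\kappa^2t_g^2\,\lambda^ns_h+o(\lambda^n).$$
Hence $(NG_g)'(0)=\frac12\kappa^2t_g^2=\frac12NG_g(0)^2$.
\end{proof}

\section{Rigidity results}\label{sec:rigidity}

We keep the setting of section \ref{sec:reciprocity}. For $g,h\in\tG$, consider the $C^r$ charts
$$A_h=\frac{A\circ h^{-1}}{h'(q)}\ \text{ on }\intoo{\theta^{-1}hq}{hq},\qquad B_g=\frac{B\circ g^{-1}}{g'(p)}\ \text{ on }\intoo{gp}{\theta gp}.$$
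The domains of the $A_h$ cover $\R$, and $A_h\circ g^{-1}$ is a multiple of $A_{gh}$. So $(A_h)$ is an invariant projective atlas as soon as its transition maps are homographies.

If $x=gp$ and $y=hq$ satisfy $x<y<\theta x$, then $h^{-1}g$ is admissible. Lemmas \ref{first} and \ref{second} for this element become
\begin{equation}\label{reciprocity}
A_h'(x)=B_g'(y),\qquad NA_h(x)=\kappa B_g(y)-\frac{N(g\circ A^{-1})(0)}{g'(p)}.
\end{equation}
Note that the last term does not depend on $h$.

\subsection{Minimal actions}

\begin{lemma}\label{minimal}
If $\Gamma$ is minimal, then $(A_h)$ is an invariant projective atlas.
\end{lemma}

\begin{proof}
The sets $P$ and $Q$ are dense in $\R$. By the first formula in \eqref{reciprocity}, the function $a_y=A_h'$ only depends on $y=hq$, and $b_x=B_g'$ only depends on $x=gp$. These functions are positive and $C^1$. Set $n_y=(\log a_y)'$.

Two charts with the same domain differ by a constant. So let $y_0<y_1$ be points of $Q$, and let $I$ be a compact interval in the intersection $\intoo{\theta^{-1}y_1}{y_0}$ of the corresponding domains. Set $J=[y_0,y_1]$. For $x\in P\cap I$ and $y,y'\in Q\cap J$, \eqref{reciprocity} gives
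\begin{equation}\label{system}
a_y(x)=b_x(y),\qquad n_{y'}(x)-n_y(x)=\kappa\int_y^{y'}b_x .
\end{equation}

We first show that $a_y(x)$ extends continuously to $I\times J$. Since $b_x>0$, we have $|n_y-n_{y_0}|\le|n_{y_1}-n_{y_0}|$ on $P\cap I$, hence on $I$. So the functions $n_y$, $y\in Q\cap J$, are uniformly bounded on $I$. Fix $x_0\in P\cap I$ and write
\begin{equation}\label{loga}
\log a_y(x)=\log b_{x_0}(y)+\int_{x_0}^xn_y .
\end{equation}
This gives a constant $M$ such that $a_y\le M$ on $I$ for all $y\in Q\cap J$. By \eqref{system} and the density of $Q$, we have $b_x\le M$ on $J$ for all $x\in P\cap I$. By \eqref{system} again,
$$|n_{y'}-n_y|\le|\kappa|M|y'-y|$$
on $P\cap I$, hence on $I$. Now \eqref{loga} shows that $\log a_y(x)$ is a Lipschitz function on $I\times(Q\cap J)$. Let $\log\omega$ be its continuous extension to $I\times J$.

For $x\in P\cap I$ we have $\omega(x,\cdot)=b_x$. The identity
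$$n_{y'}(x)-n_y(x)=\kappa\int_y^{y'}\omega(x,\cdot)$$
therefore holds on $P\cap I$, and on $I$ by continuity. Integrating in $x$ gives $\mu(R)=\kappa\int_R\omega$ for all $R=[x,x']\times[y,y']\subset I\times J$ with $y,y'\in Q$, and then for all rectangles by continuity. By Lemma \ref{liouville}, the primitives of $a_{y_0}$ and $a_{y_1}$ differ by a homography on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Hyperbolic elements of $\PSL^{(k)}(2,\R)$ are lifts of hyperbolic homographies, so they are balanced. Conversely, assume that the hyperbolic elements of $\Gamma$ are balanced. Lemma \ref{adapted} provides an adapted pair, Lemma \ref{minimal} an invariant projective atlas of class $C^r$, and Lemma \ref{global} the conjugacy.
\end{proof}

\subsection{Analytic rigidity}

\begin{lemma}\label{analytic}
If $r=\omega$ and the degree is $1$, then $(A_h)$ is an invariant projective atlas.
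\end{lemma}

\begin{proof}
Let $y_i=h_iq$, $i=0,1$, with $y_0\le y_1<y_0+1$. The two charts $A_{h_i}$ overlap on $I=\intoo{y_1-1}{y_0}$. Near the image of a point $gp\in I$, the transition map is $G_{h_1^{-1}g}\circ(G_{h_0^{-1}g})^{-1}$ up to linear maps. By Lemma \ref{third}, its Schwarzian derivative vanishes at the image of $gp$. If $I$ meets $\widetilde L$, then $P$ accumulates in $I$, and the transition map is a homography by analyticity.

Otherwise, there is $y_2=h_2q$ in $\intoo{y_0}{y_1}$, because $Q$ is infinite modulo $\Z$. The overlaps of $A_{h_2}$ with $A_{h_0}$ and with $A_{h_1}$ both contain $I$. They meet $\widetilde L$, at $y_1-1$ and $y_0$ respectively. Our transition map is thus a composition of two homographies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and $(3)\Rightarrow(4)$ is Lemma \ref{bounded}. Assume (4). All hyperbolic elements are balanced, and Lemma \ref{two} provides one with two fixed points, hence an adapted pair of degree $1$. We obtain (1) from Lemma \ref{minimal} or Lemma \ref{analytic}, followed by Lemma \ref{global}.
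\end{proof}

\section{Volume forms of low regularity}\label{sec:lipschitz}

We now prove Theorem \ref{forms}. The abelian case was recalled in the introduction, so we assume that $\Gamma$ is not abelian. Let $\Gamma_\omega$ be the closed subgroup of $\Homeo(\Ss^1)$ preserving the measure $\omega$. We use two facts from \cite[Lemma 2.2 and Theorem 1.1]{Mon}: if $\omega$ is $C^k$ with $k\ge0$, then $\Gamma_\omega\subset\Diff^{k+1}(\Ss^1)$, and $\Gamma_\omega$ is topologically conjugate into $\PSL(2,\R)$. The first fact and Theorem \ref{equivalence} give item (1).

From now on, $\omega$ is locally Lipschitz and $\Gamma$ is finitely generated. We identify $\Ss^1$ with $\partial\h^2$ through the topological conjugacy, but lengths of arcs still refer to the original circle. A closed, minimal and non abelian subgroup of $\PSL(2,\R)$ is discrete or equal to $\PSL(2,\R)$. A finitely generated discrete minimal subgroup is a lattice \cite[Chapter 10]{Be}. In both cases, $\Gamma_\omega$ contains a torsion free lattice $\Lambda$.

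There is a compact set $K\subset\mathrm T^1\h^2/\Lambda$ to which every geodesic ray returns at arbitrarily large times, unless it ends at one of the countably many parabolic points. Below, a rectangle is a product of two disjoint closed arcs. The invariance of $\omega$ gives $\mu(\gamma R)=\mu(R)$ for $\gamma\in\Lambda$.

\subsection{Bounded curvature}

\begin{lemma}\label{curvature}
There is $M>0$ such that $|\mu(R)|\le M\int_R\omega$ for all rectangles $R$.
\end{lemma}

\begin{proof}
Let $I$ be a closed arc, let $x\in I$, and let $y\notin I$ be non parabolic. When $z$ decreases to $y$, its orthogonal projection on the geodesic from $x$ to $y$ runs out to $y$. We can therefore find $y_n\downarrow y$ and $\gamma_n\in\Lambda$ such that $\gamma_nx$, $\gamma_ny$ and $\gamma_ny_n$ are at mutual distance at least $c$, where $c>0$ only depends on $K$.

Set $I_n=\gamma_nI$ and $J_n=\gamma_n[y,y_n]$. The hyperbolic distance between the geodesics spanned by these two arcs tends to infinity, so $|I_n|\to0$. For $n$ large, $I_n\times J_n$ lies in the compact set of pairs at distance at least $c/2$. Let $c_1$ be a Lipschitz constant of $\log\omega$ on this set, and $c_2$ the minimum of $\omega$ there. Then
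$$|\mu(I_n\times J_n)|\le2c_1|I_n|,\qquad\int_{I_n\times J_n}\omega\ge c\,c_2|I_n| .$$
By invariance, the required inequality holds for $I\times[y,y_n]$, with $M=2c_1/(c\,c_2)$.

Now let $I\times[y_0,y_1]$ be any rectangle. We have shown that the two continuous functions
$$y\mapsto M\int_{I\times[y_0,y]}\omega\ \pm\ \mu(I\times[y_0,y])$$
have non negative upper right Dini derivative outside a countable set. Such functions are non decreasing \cite[Chapter VI, \S7]{Sa}, which proves the lemma.
\end{proof}

Consequently, there is a function $\kappa\in L^\infty(\cC)$ such that $\mu(R)=\int_R\kappa\,\omega$ for all rectangles. It is $\Lambda$-invariant almost everywhere.

\subsection{Ergodicity}
The following is an instance of Hopf's argument for geodesic currents (see \cite{Ka}).

\begin{lemma}\label{hopf}
The action of $\Lambda$ on $(\cC,\omega)$ is ergodic.
\end{lemma}

\begin{proof}
The measure $\omega\otimes dt$ on $\mathrm T^1\h^2\approx\cC\times\R$ induces a Radon measure $m$ on $\mathrm T^1\h^2/\Lambda$, invariant under the geodesic flow $\phi^t$. We have to show that $m$ is ergodic. Let $\chi\ge0$ be a compactly supported Lipschitz function, equal to $1$ near $K$. Its integral along almost every half orbit is infinite, so the flow is conservative.

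Let $\psi$ be a compactly supported Lipschitz function. By the ratio ergodic theorem, the quotient $\int_0^T\psi\circ\phi^t\,dt\big/\int_0^T\chi\circ\phi^t\,dt$ converges almost everywhere as $T\to\pm\infty$ to the same invariant function $\bar\psi$, and $\int_X\psi\,dm=\int_X\bar\psi\chi\,dm$ for all invariant sets $X$. Asymptotic geodesics approach each other exponentially fast, so the limit at $+\infty$ only depends on the forward endpoint, and the limit at $-\infty$ on the backward endpoint. Since $\omega$ is equivalent to a product measure, $\bar\psi$ is constant almost everywhere.

It follows that $\int_X\psi\,dm\int\chi\,dm=\int\psi\,dm\int_X\chi\,dm$ for all $\psi$. The indicator function of an invariant set $X$ is therefore constant almost everywhere.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{forms}]
By Lemma \ref{hopf}, $\kappa$ is constant almost everywhere. For $y\in\R$, a primitive of $\omega(\cdot,y)$ is a $C^{1,1}$ chart on $\intoo{y-1}{y}$. Since $\omega$ is invariant, $\tG$ permutes these charts up to affine maps. By Lemma \ref{liouville}, they form an invariant projective atlas. Lemmas \ref{bounded} and \ref{two} provide a hyperbolic element of $\Gamma$ with two fixed points, and Lemma \ref{global} concludes.
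\end{proof}

\section{Non Fuchsian examples}\label{sec:examples}

\subsection{An obstruction}
If $f$ is hyperbolic with two fixed points, let $\lambda(f)<1$ be its derivative at the attracting one. It is the exponential rate at which orbits converge to this point, so it is invariant under bi-Lipschitz conjugacy. Both examples will violate the following form of Ptolemy's relation.

\begin{lemma}\label{ptolemy}
Let $f,g\in\PSL(2,\R)$ be hyperbolic, with no common fixed point. Then $f^ng^{\pm n}$ is hyperbolic for $n$ large, the limits
$$X_\pm=\lim_{n\to\infty}\left(\frac{\lambda(f)^n\lambda(g)^n}{\lambda(f^ng^{\pm n})}\right)^{1/2}$$
exist and are positive, and the largest of $X_+,X_-,1$ is the sum of the other two.
\end{lemma}

\begin{proof}
Lift $f$ and $g$ to matrices of $\mathrm{SL}(2,\R)$ with positive eigenvalues. Then $\lambda(f)^{n/2}f^n$ and $\lambda(g)^{n/2}g^{\pm n}$ converge to rank one projections $\pi$ and $\pi_\pm$, with $\pi_++\pi_-=Id$. The traces $\tr(\pi\pi_\pm)$ are non zero because the four eigenlines are distinct, and their sum is $1$. Since $|\tr\gamma|\sim\lambda(\gamma)^{-1/2}$ when $|\tr\gamma|\to\infty$, we have $X_\pm=|\tr(\pi\pi_\pm)|$.
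\end{proof}

\subsection{A minimal group with a Lipschitz form}
We will reparametrize an infinitely generated Fuchsian group by a conformal measure of dimension $\frac12$, in the sense of \cite{Su}, that dominates the Lebesgue measure.

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The group.} We work on the unit circle of $\mathbb C$. Given an open arc $I$ shorter than a half circle, let $\sigma$ be the hyperbolic reflection that fixes its endpoints. It reverses the orientation, and $|\sigma'|\le1$ outside $I$. When $I$ shrinks to a point, $|\sigma'|\to0$ uniformly away from that point.

Fix a dense sequence in the circle. We choose arcs $I_1,I_2,\dots$, with reflections $\sigma_i$, by induction. The arc $I_i$ is centered at the first term of the sequence outside $\overline{I_1}\cup\dots\cup\overline{I_{i-1}}$. We take it so small that its closure is disjoint from this union and
\begin{equation}\label{small}
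|\sigma_i'|^{1/2}\le100^{-i}\ \text{ on }\ \overline{I_1}\cup\dots\cup\overline{I_{i-1}},\qquad\int_{\Ss^1\setminus I_i}|\sigma_i'|^{1/2}\le100^{-i}.
\end{equation}
The union of the arcs is dense. Let $E$ be its complement. The group $G$ generated by the $\sigma_i$ is a free product of groups of order two. Let $G^+\subset\PSL(2,\R)$ be its orientation preserving subgroup.

\emph{An estimate.} For a reduced word $w=\sigma_{i_1}\cdots\sigma_{i_n}$, set $D_w=\Ss^1\setminus I_{i_n}$. Then $w(D_w)\subset\overline{I_{i_1}}$ and $|w'|\le1$ on $D_w$. Let
$$Z_n=\sum_{w=\sigma_{i_1}\cdots\sigma_{i_n}}10^{i_1}\int_{D_w}|w'|^{1/2}.$$
By \eqref{small}, $Z_1\le1$. Adding one letter on the left of a word with $i_1=j$, and using \eqref{small} together with
$$\sum_{i<j}10^i+\sum_{i>j}10^i\,100^{-i}\le\frac{10^j}2,$$
we get $Z_{n+1}\le Z_n/2$. Hence $\sum_{w\in G}\int_E|w'|^{1/2}<\infty$.

A point $x\notin GE$ lies in some $I_{i_1}$, then $\sigma_{i_1}x$ lies in some $I_{i_2}$ with $i_2\ne i_1$, and so on. For each $n$, it thus belongs to $w(D_w)$ for some $w$ of length $n$. These arcs have total length at most $Z_n$, so $GE$ has full measure.

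\emph{Minimality.} The closed arcs $\overline{I_i}$ are disjoint and have dense union. By connectedness, every arc around a point of $E$ meets infinitely many of them. Every neighbourhood of such a point therefore contains one. A non empty closed $G^+$-invariant set $X$ meets each $\overline{I_i}$, because $\sigma_i\sigma_jx\in I_i$ when $j\ne i$ and $x\notin I_j$. So $X\supset E$. The same applies to $\sigma_1X$, hence $X\supset GE$ and $X=\Ss^1$.

\emph{Reparametrization.} The measure
$$\nu=\sum_{w\in G}w_*\big(|w'|^{1/2}\,\mathrm{Leb}|_E\big)$$
is finite and has no atoms. By the chain rule, $\nu(\gamma X)=\int_X|\gamma'|^{1/2}d\nu$ for all $\gamma\in G$ and all Borel sets $X$. Since $|w'|^{1/2}\ge|w'|$ on $E$ and $GE$ has full measure, we have $\nu\ge\mathrm{Leb}$.

Let $h$ be a homeomorphism from $\R/\Z$ to the unit circle sending the Lebesgue measure to a multiple of $\nu$. It is Lipschitz because $\nu\ge\mathrm{Leb}$. For $\gamma\in G^+$, the map $h^{-1}\gamma h$ has derivative $|\gamma'|^{1/2}\circ h$, which is positive and Lipschitz. So $\Gamma=h^{-1}G^+h$ is a minimal group of $C^{1,1}$ diffeomorphisms. The identity $|\gamma a-\gamma b|^2=|\gamma'(a)||\gamma'(b)||a-b|^2$ shows that it preserves the locally Lipschitz form
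$$\omega=\frac{dx\wedge dy}{|h(x)-h(y)|}.$$

Finally, $\lambda(h^{-1}\gamma h)=\lambda(\gamma)^{1/2}$ for hyperbolic $\gamma$. Let $X_\pm$ be given by Lemma \ref{ptolemy} for $\sigma_1\sigma_2$ and $\sigma_3\sigma_4$. If $\Gamma$ were bi-Lipschitz conjugate into $\PSL(2,\R)$, the conclusion of that lemma would also hold for $\sqrt{X_+},\sqrt{X_-},1$. This is impossible, as $\sqrt{a+b}<\sqrt a+\sqrt b$ for $a,b>0$.
\end{proof}

\subsection{A smooth group with an exceptional minimal set}
Here the generators will be affine near the limit set, and the form will be flat near $L\times L\setminus\Delta$.

\begin{proof}[Proof of Theorem \ref{cantor}]
\emph{The group.} Choose four open arcs $I_s\subset\R/\Z$ of length $\frac18$ with disjoint closures, indexed by the letters $s\in\{a^{\pm1},b^{\pm1}\}$. Let $\e=\frac1{10}$. Choose $a,b\in\Diff^\infty(\Ss^1)$ such that for each letter $s$,
$$s\big(\Ss^1\setminus\overline{I_{s^{-1}}}\big)=I_s,\qquad s'=\e\ \text{ on $I_t$ for all }t\ne s^{-1}.$$
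This is possible because $3\e<1$, and because the conditions on the derivatives of $s$ and $s^{-1}$ concern the restrictions of $s$ to complementary arcs.

The usual ping-pong description applies to $\Gamma=\langle a,b\rangle$. It is free and has no finite orbit. Each infinite reduced word $s_1s_2\cdots$ defines a point, the intersection of the nested arcs $s_1\cdots s_n(\overline{I_{s_{n+1}}})$, which have length $\e^n/8$. These points form the limit set $L$. The action on $\Omega=\Ss^1\setminus L$ is free and proper, with compact fundamental domain $F=\Ss^1\setminus\bigcup_s I_s$.

Fix a smooth invariant metric $m(x)|dx|$ on $\Omega$. It is complete, and it has the following property:
\begin{itemize}
\item[$(*)$] if $x_n\to x\in L$ and $x_n'$ is at $m$-distance at most $1$ from $x_n$, then $x_n'\to x$.
\end{itemize}
Indeed $x_n\in\gamma_nF$, where the word length $\ell_n$ of $\gamma_n$ tends to infinity. The $1$-neighbourhood of $F$ is covered by finitely many translates of $F$, so $\gamma_n'=O(\e^{\ell_n})$ on it.

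\emph{The form near the limit set.} Let $W=\bigcup_{s\ne t}I_s\times I_t$. Assume that $(x,y)$ and $(\gamma x,\gamma y)$ are in $W$, where $\gamma=s_n\cdots s_1$ is reduced and $n\geq 1$. One of the two points, say $x$, is not in $I_{s_1^{-1}}$. Then $\gamma'(x)=\e^n$ and $\gamma x\in I_{s_n}$. It follows that $\gamma y\notin I_{s_n}$, so $(\gamma^{-1})'(\gamma y)=\e^n$. Hence $\gamma'(x)\gamma'(y)=1$. This shows that the form $dx\wedge dy$ on $W$ extends to a smooth invariant form $\omega_0$ on the open set $U=\Gamma W$.

The set $U$ contains all points of $\cC$ with a coordinate in $L$. Indeed, let $y\in L$ be given by $s_1s_2\cdots$ and let $x\ne y$. For $n$ large, $x\notin s_1\cdots s_{n-1}(\overline{I_{s_n}})$. Then $(s_1\cdots s_n)^{-1}$ sends $(x,y)$ into $I_{s_n^{-1}}\times I_{s_{n+1}}\subset W$.

\emph{Extension to $\cC$.} The closed invariant set $Z=\cC\setminus U$ lies in the manifold $\Omega\times\Omega\setminus\Delta$, on which $\Gamma$ acts freely and properly. There is therefore a smooth invariant function $\chi$ on this manifold, with values in $[0,1]$, equal to $1$ near $Z$, and vanishing at distance at least $1$ from $Z$ for the product of the metrics $m$.

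We claim that $\chi$ vanishes near each point $(x,y)\in\cC$ with, say, $x\in L$. If not, there are $(x_n,y_n)\to(x,y)$ at distance at most $1$ from points $(x_n',y_n')\in Z$. By $(*)$, a subsequence of $(x_n',y_n')$ converges to some $(x,y')$. If $y'=x$, then $(*)$ gives $y=x$, which is false. So $(x,y')\in\cC$, hence $(x,y')\in Z$, contradicting $x\in L$.

Thus $\chi$ extends smoothly by $0$ to $\cC$, and
$$\omega=(1-\chi)\,\omega_0+\chi\,m(x)m(y)\,dx\wedge dy$$
is a $C^\infty$ invariant volume form on $\cC$.

\emph{The spectrum.} We have $\lambda(a)=\lambda(b)=\e$. The element $a^nb^{\pm n}$ maps $\overline{I_a}$ into itself with derivative $\e^{2n}$. The attracting fixed points of all these elements lie in $L$, which has no isolated point. A conjugacy that agrees with a diffeomorphism on $L$ therefore preserves the derivatives at these points. If $\Gamma$ were $L$-differentially Fuchsian, the images of $a$ and $b$ would satisfy $X_+=X_-=1$, contradicting Lemma \ref{ptolemy}.
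\end{proof}

\end{document}
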